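\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\P{\mathbb{P}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Secant spaces and syzygies of low rank]{Secant spaces, syzygies of low rank and property $(M_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprodu and Sernesi proved that their secant condition $(\Delta_3)$ implies property $(M_3)$ for special line bundles of large enough degree on curves of gonality at least $5$. We give an elementary proof, in which a dimension count replaces the classification of syzygy schemes. It lowers the degree bound from $r+13$ to $r+8$ and needs no assumption on speciality or genus.
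\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Aprodu and Sernesi on the Koszul cohomology of projective curves. We first fix the notation.

Throughout, $C$ is a smooth connected complex projective curve of genus $g$, embedded in $\P^r$ by the complete linear system of a very ample line bundle $L$ of degree $d$. We put $V=H^0(L)$ and assume $r\ge 5$. The group $K_{n,1}(C;L)$ is the middle cohomology of the Koszul complex
\[
\textstyle\bigwedge^{n+1}V\longrightarrow \bigwedge^nV\otimes V\longrightarrow \bigwedge^{n-1}V\otimes H^0(L^2).
\]
As in \cite{AS15}, we say that $L$ has \emph{property $(M_3)$} when these groups vanish for all $n\ge r-3$.

The properties $(M_q)$ go back to Green and Lazarsfeld \cite{GL86}. Property $(M_3)$ was characterised for the canonical bundle by Voisin \cite{V88} and Schreyer \cite{S91}, and for bundles of large degree by Ehbauer \cite{E94}. To treat arbitrary special bundles, Aprodu and Sernesi extended a hypothesis of Voisin to a condition $(\Delta_3)$ on the $(r-1)$-secant $(r-3)$-planes of $C$, recalled in Definition \ref{D:delta}. Their main result \cite[Theorem 5.4]{AS15} is the following statement, under the additional assumptions that $L$ is special, $g\ge 14$ and $d\ge r+13$.

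\begin{customthm}{\ref{T:main}}
Let $r\ge 5$ and $d\ge r+8$. If $(\Delta_3)$ holds in the strong sense and $\gon(C)\ge 5$, then $L$ has property $(M_3)$.
\end{customthm}

For $g\ge 14$ the inequality $\gon(C)\le 4$ implies $\Cliff(C)\le 2$, so the version in terms of the Clifford index, stated in the introduction of \cite{AS15}, follows too.

The proof in \cite{AS15}, the only earlier one known to us, rests on Ehbauer's classification of syzygy schemes \cite{E94}. This says that a curve with $d\ge r+13$ and $K_{r-3,1}(C;L)\ne 0$ lies on a threefold of degree $r-2$ or on a surface of degree $r-1$ or $r$. These varieties are then excluded case by case, using the structure of varieties of minimal degree and of smooth and singular quintic surfaces in $\P^5$.

No classification is used here. Suppose that $(M_3)$ fails. Then the quadrics containing a general inner projection of $C$ to $\P^5$ satisfy a linear relation. The main point is that we may exchange this relation for a shorter one: if there are five or more independent quadrics, Castelnuovo's estimate yields so many relations that one of them involves at most four quadrics. In six variables such a relation produces a pencil on $C$ whose divisors lie in planes of $\P^5$. If $\gon(C)\ge5$, this gives infinitely many coplanar divisors of degree $5$, which $(\Delta_3)$ forbids. Apart from basic dimension theory and the exactness of the Koszul complex of independent linear forms, the only result quoted is the general position theorem.

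Most of the ingredients are known, although we prove them in the form needed. The reduction to $\P^5$ is used in \cite{V88} and \cite{AS15}, and the last step, which plays a pencil against $(\Delta_3)$, is modelled on \cite[Section 4]{AS15}. Projection of syzygies is due to Ehbauer \cite{E94}; see also \cite{A02}. The description of syzygies of rank three and four by minors and Pfaffians comes from Schreyer \cite{S91} and von Bothmer \cite{vB07}; see also \cite{AN07}. The device that puts a zero in the Pfaffian matrix is familiar from the study of sections of vector bundles on curves \cite{PR88}. Our contribution is the count in Lemma \ref{L:count}, which makes these tools sufficient.

Section \ref{sec:delta} recalls $(\Delta_3)$ and extracts the one consequence we need. Section \ref{sec:geom} deals with linear syzygies in six variables. In Section \ref{sec:Koszul} we project the curve and prove the theorem.

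\section{Secant loci and condition $(\Delta_3)$}
\label{sec:delta}

Write $C_k$ for the $k$-th symmetric product of $C$, with $C_0$ a point. The secant locus
\[
V^{r-2}_{r-1}(L)=\{D\in C_{r-1}: h^0(L(-D))\ge 3\}
\]
has expected dimension $r-4$.

\begin{defn}[\cite{AS15}]\label{D:delta}
A reduced divisor $D\in C_{r-1}$ \emph{satisfies $(\Delta_3)$} if
\begin{itemize}
\item[(a)] $h^0(L(-D))=3$;
\item[(b)] $L(-D)$ has no base points;
\item[(c)] $h^0(L(-D+x))=3$ for every point $x$ of $D$.
\end{itemize}
Condition $(\Delta_3)$ \emph{holds in the strong sense} if every irreducible component of $V^{r-2}_{r-1}(L)$ has dimension $r-4$ and its general member satisfies $(\Delta_3)$.
\end{defn}

The divisors of $V^{r-2}_{r-1}(L)$ which violate (a) or (b) form the set
\[
T=\{D\in C_{r-1}: h^0(L(-D-y))\ge 3 \text{ for some } y\in C\}.
\]
It is closed, by semicontinuity and the properness of $C$.

\begin{lem}\label{L:finite}
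Suppose that $(\Delta_3)$ holds in the strong sense. Then, for general $B\in C_{r-5}$, only finitely many $E\in C_4$ satisfy $B+E\in T$.
\end{lem}

\begin{proof}
The closed subset $T$ of $V^{r-2}_{r-1}(L)$ contains no component of that locus, so $\dim T\le r-5$. The addition map $C_{r-5}\times C_4\to C_{r-1}$ is finite. Hence the preimage of $T$ also has dimension at most $r-5$, and its fibre over a general point of $C_{r-5}$ is finite or empty.
\end{proof}

\section{Linear syzygies and geometry in $\P^5$}
\label{sec:geom}

In this section $W$ is a vector space of dimension $6$ and $I\subset S^*W$ is a homogeneous prime ideal with $I_1=0$. In particular,
\begin{equation}\label{E:prime}
\text{a product of two linear forms which lies in $I$ is zero.}
\end{equation}
Put $h(k)=\dim (S^kW/I_k)$. A \emph{linear syzygy} of $I$ is an element of
\[
Z=\ker\{W\otimes I_2\longrightarrow I_3\},
\]
and its \emph{rank} is its rank as a tensor. Thus a syzygy of rank $k$ is a relation $\sum_{i=1}^k\ell_iQ_i=0$ with linearly independent $\ell_i\in W$ and linearly independent $Q_i\in I_2$.

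\begin{lem}\label{L:count}
If $Z\ne 0$ and $h(3)\ge h(2)+13$, then $I$ has a non-zero linear syzygy of rank at most $4$.
\end{lem}

\begin{proof}
Let $m=\dim I_2$. If $m\le 4$, every syzygy has rank at most $4$, so let $m\ge 5$. Since $\dim S^2W=21$ and $\dim S^3W=56$, we have
\[
\dim I_3\le 56-(21-m)-13=m+22,
\qquad
\dim Z\ge 6m-\dim I_3\ge 5m-22.
\]
The $6\times m$ matrices of rank at most $4$ form a closed cone of codimension $2(m-4)$ in $W\otimes I_2$. As $5m-22>2(m-4)$ for $m\ge 5$, the subspace $Z$ meets this cone outside the origin.
\end{proof}

\begin{lem}\label{L:pencil}
Suppose that $I$ has a non-zero linear syzygy of rank at most $4$. Then there are linearly independent $u_1,u_2,u_3\in W$, and $v_1,v_2,v_3\in W$, such that
\[
\frac{v_1}{u_1}=\frac{v_2}{u_2}=\frac{v_3}{u_3}
\]
is a non-constant element of the fraction field of $S^*W/I$.
\end{lem}

\begin{proof}
It is enough to find a matrix of linear forms
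\[
N=\begin{pmatrix}u_1&u_2&u_3\\ v_1&v_2&v_3\end{pmatrix}
\]
whose $2\times2$ minors lie in $I$ and span a space of dimension at least $2$. Indeed, if the $u_i$ were dependent, column operations would give $u_1=0$. The two minors $-u_2v_1$ and $-u_3v_1$ would then vanish by \eqref{E:prime}, which is impossible. The ratios $v_i/u_i$ agree modulo $I$. If their common value were $c\in\CC$, then $v_i-cu_i\in I_1=0$ and all the minors would vanish.

Let $\sum_{i=1}^k\ell_iQ_i=0$ be a syzygy of rank $k$, with $1\le k\le 4$. By exactness of the Koszul complex of $\ell_1,\dots,\ell_k$, there is a skew-symmetric $k\times k$ matrix $A=(a_{ij})$ of linear forms with
\begin{equation}\label{E:skew}
Q_i=\sum_j a_{ij}\ell_j .
\end{equation}
Since $Q_1\neq 0$, \eqref{E:prime} excludes $k\le 2$. If $k=3$, take for $N$ the matrix with rows $(\ell_1,\ell_2,\ell_3)$ and $(a_{23},-a_{13},a_{12})$, whose minors are $Q_1,-Q_2,Q_3$.

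If $k=4$, consider the skew-symmetric matrix
\[
M=\begin{pmatrix}
0&\ell_1&\ell_2&\ell_3&\ell_4\\
-\ell_1&0&a_{34}&-a_{24}&a_{23}\\
-\ell_2&-a_{34}&0&a_{14}&-a_{13}\\
-\ell_3&a_{24}&-a_{14}&0&a_{12}\\
-\ell_4&-a_{23}&a_{13}&-a_{12}&0
\end{pmatrix}.
\]
Its five $4\times 4$ Pfaffians are $\Pf(A),Q_1,-Q_2,Q_3,-Q_4$. By \eqref{E:skew}, the matrix $A$ kills the non-zero vector $(\ell_j)$ over the domain $S^*W/I$. So $\Pf(A)^2=\det A\in I$, and $\Pf(A)\in I$. The five Pfaffians therefore span a subspace of $I_2$ of dimension at least $4$. They are, up to a factor $2$, the coefficients of $M\wedge M$, so this subspace is unchanged by a change of basis of $\CC^5$.

View $M$ as a linear map $\bigwedge^2\CC^5\to W$. Its kernel has codimension at most $6$, and the Grassmannian $G(2,5)\subset\P^9$ has dimension $6$. Hence the kernel contains a non-zero decomposable vector, and after a change of basis $M_{12}=0$. Let $N$ be the block of the new matrix in rows $1,2$ and columns $3,4,5$. Up to sign, its minors are the three Pfaffians on the indices $\{1,2,i,j\}$. Only two Pfaffians are left out, so the minors span a space of dimension at least $4-2=2$.
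\end{proof}

\section{Projections and Koszul cohomology}
\label{sec:Koszul}

Let $I_C\subset S^*V$ be the homogeneous ideal of $C$. For general $B\in C_{r-5}$ we set
\[
W=H^0(L(-B))\subset V,\qquad I=I_C\cap S^*W.
\]
Then $\dim W=6$, and $I$ is prime with $I_1=0$. It is the ideal of the projection of $C$ from $B$. The next two lemmas verify the hypotheses of Lemma \ref{L:count}.

\begin{lem}[Projection of syzygies]\label{L:project}
Suppose that $K_{n,1}(C;L)\ne 0$ for some $n\ge r-3$. Then $I$ has a non-zero linear syzygy for general $B$.
\end{lem}

\begin{proof}
Note that $n\ge 2$. The Koszul complex
\[
\textstyle\bigwedge^{n+1}V\to\bigwedge^nV\otimes V\to\bigwedge^{n-1}V\otimes S^2V\to\bigwedge^{n-2}V\otimes S^3V
\]
is exact, so its middle arrow induces an isomorphism
\begin{equation}\label{E:kernel}
\textstyle K_{n,1}(C;L)\cong\ker\left\{\bigwedge^{n-1}V\otimes (I_C)_2\to\bigwedge^{n-2}V\otimes S^3V\right\}.
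\end{equation}
Take $\omega\neq 0$ in this kernel. We regard it as an alternating $(n-1)$-form $\omega_z$ on $V^\vee$ whose coefficients are quadratic forms in $z\in V^\vee$. Denote by $\widehat C\subset V^\vee$ the affine cone over $C$, and by $\iota$ the contraction. The conditions on $\omega$ read
\[
\omega_x=0\quad (x\in\widehat C),\qquad\qquad \iota_z\omega_z=0\quad (z\in V^\vee).
\]
Fix $x\in\widehat C$ and $z\in V^\vee$. Since $\omega_x=0$, we can write $\omega_{z+tx}=\omega_z+t\beta$ with $\beta$ independent of $t$. The coefficient of $t^2$ in the identity $\iota_{z+tx}\omega_{z+tx}=0$ gives $\iota_x\beta=0$. Therefore
\begin{equation}\label{E:invariant}
\iota_x\omega_{z+tx}=\iota_x\omega_z \qquad\text{for all } t\in\CC.
\end{equation}

Now choose general $x_1,\dots,x_{n-2}\in\widehat C$ and put
\[
\eta_z=\iota_{x_1}\cdots\iota_{x_{n-2}}\omega_z\in V.
\]
Since $\widehat C$ is irreducible and spans $V^\vee$, the tensor $\eta\in V\otimes (I_C)_2$ is non-zero. As $n-2\ge r-5$, we may take for $B$ the sum of the points of $C$ given by $x_1,\dots,x_{r-5}$. The linear form $\eta_z$ kills every $x_i$, so it lies in $W$. Contractions anticommute, so \eqref{E:invariant} shows that $\eta_z$ depends only on the class of $z$ in $V^\vee/\langle x_1,\dots,x_{r-5}\rangle=W^\vee$. Thus $\eta\in W\otimes I_2$. Finally $\iota_z\eta_z=0$, which says that $\eta$ is a syzygy.
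\end{proof}

The general position theorem \cite[Chapter III, \S1]{ACGH} states that a general hyperplane meets $C\subset\P^r$ in $d$ distinct points, any $r$ of which are linearly independent. We use it in the classical way.

\begin{lem}[Castelnuovo's estimate]\label{L:cast}
If $d\ge r+8$, then $h(3)\ge h(2)+13$ for general $B$.
\end{lem}

\begin{proof}
The $r$-tuples of points of $C$ which span a hyperplane as in the general position theorem form a non-empty open subset of $C^r$. So a general $B$ lies in such a hyperplane, with equation $s\in W$. Among the $d-r+5\ge 13$ zeros of $s$ outside $B$, choose a set $\Gamma$ of $13$ points.

Given $p\in\Gamma$, divide $\Gamma\setminus\{p\}$ into three sets of four points. Any five points of $\Gamma$ together with $B$ are independent, so for each of the three sets some element of $W$ vanishes on it and not at $p$. The product of these three elements vanishes on $\Gamma\setminus\{p\}$ and not at $p$. Hence evaluation on $\Gamma$ maps $S^3W/I_3$ onto $\CC^{13}$. Its kernel contains $s\cdot(S^2W/I_2)$, which has dimension $h(2)$ because $I$ is prime and $s\notin I$.
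\end{proof}

We can now conclude.

\begin{thm}\label{T:main}
Let $r\ge 5$ and $d\ge r+8$. If $(\Delta_3)$ holds in the strong sense and $\gon(C)\ge 5$, then $L$ has property $(M_3)$.
\end{thm}

\begin{proof}
Suppose that $K_{n,1}(C;L)\ne0$ for some $n\ge r-3$, and let $B\in C_{r-5}$ be general. By Lemmas \ref{L:project}, \ref{L:cast} and \ref{L:count}, the ideal $I$ has a non-zero linear syzygy of rank at most $4$. Lemma \ref{L:pencil} then gives a non-constant rational function $f$ on $C$ and sections $u_i$ and $v_i=fu_i$ of $L(-B)$, with $u_1,u_2,u_3$ linearly independent.

For $t\in\CC$, let $F_t$ be the divisor of zeros of $f-t$. The three sections
\[
v_i-tu_i=(f-t)u_i
\]
of $L(-B)$ are linearly independent and vanish on $F_t$, so $h^0(L(-B-F_t))\ge 3$. Since $\deg F_t\ge\gon(C)\ge5$, we can choose $E_t\in C_4$ and $y_t\in C$ with $E_t+y_t\le F_t$. Then $B+E_t\in T$ for every $t$. The divisors $E_t$ lie in different fibres of $f$, so there are infinitely many of them. This contradicts Lemma \ref{L:finite}.
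\end{proof}

\begin{rmk}\label{R:weak}
Condition $(\Delta_3)$ entered only through the inequality $\dim T\le r-5$. The theorem therefore holds under this weaker hypothesis.
\end{rmk}

\begin{rmk}
In the form given in Remark \ref{R:weak}, the theorem fails for $d=r+6$. Let $C$ be a general curve of genus $7$ and $L=K_C(-x)$, so that $r=5$ and $d=11$. By the Brill--Noether theorem, $C$ has gonality $5$ and no $g^2_6$. Thus $L$ is very ample and $T$ is empty. On the other hand $m=\dim I_2\ge 21-h^0(L^2)=5$, and the proof of Lemma \ref{L:cast} with $11$ points gives $h(3)\ge h(2)+11$. The count in Lemma \ref{L:count} becomes $\dim Z\ge 5m-24\ge 1$, and $K_{2,1}(C;L)\ne0$ by \eqref{E:kernel}.
\end{rmk}

\begin{thebibliography}{ACGH85}

\bibitem[A02]{A02}
M. Aprodu, \emph{On the vanishing of higher syzygies of curves}, Math. Z. \textbf{241} (2002), 1--15.

\bibitem[AN07]{AN07}
M. Aprodu and J. Nagel, \emph{Non-vanishing for Koszul cohomology of curves}, Comment. Math. Helv. \textbf{82} (2007), 617--628.

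\bibitem[AS15]{AS15}
M. Aprodu and E. Sernesi, \emph{Secant spaces and syzygies of special line bundles on curves}, Algebra Number Theory \textbf{9} (2015), 585--600. Numbering as in arXiv:1403.2516.

\bibitem[ACGH85]{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[vB07]{vB07}
H.-C. Graf von Bothmer, \emph{Generic syzygy schemes}, J. Pure Appl. Algebra \textbf{208} (2007), 867--876.

\bibitem[E94]{E94}
S. Ehbauer, \emph{Syzygies of points in projective space and applications}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994, 145--170.

\bibitem[GL86]{GL86}
M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. \textbf{83} (1986), 73--90.

\bibitem[PR88]{PR88}
K. Paranjape and S. Ramanan, \emph{On the canonical ring of a curve}, in: Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya, 1988, 503--516.

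\bibitem[S91]{S91}
F.-O. Schreyer, \emph{A standard basis approach to syzygies of canonical curves}, J. Reine Angew. Math. \textbf{421} (1991), 83--123.

\bibitem[V88]{V88}
C. Voisin, \emph{Courbes t\'etragonales et cohomologie de Koszul}, J. Reine Angew. Math. \textbf{387} (1988), 111--121.

\end{thebibliography}

\end{document}
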